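\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[A $T1$ theorem for non-smooth kernels]
{A $T1$ theorem for area integrals and singular integrals with non-smooth kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 47B47}
\keywords{$T1$ theorem, area integral, non-smooth kernel, heat kernel,
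weighted norm inequality, Calder\'on commutator}

\begin{abstract}
We prove a $T1$ theorem for area integrals and singular integrals whose
kernels are regular only in the sense of Duong and McIntosh, that is,
relative to an approximation to the identity with rough kernels. The $L^2$
norm of such an operator is controlled by testing the operator and, for
singular integrals, its adjoint on those kernels. For a self-adjoint
semigroup with Gaussian upper bounds the test functions are the heat
kernels. No continuity, conservation property or Poincar\'e inequality is
assumed. As applications we obtain the Chang--Wilson--Wolff inequality for
all area integrals that pass the test, and Calder\'on's commutator theorem
for the square root of every non-negative self-adjoint operator with
Gaussian bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf 1.1. Background.}
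Chang, Wilson and Wolff \cite{CWW} showed that the Lusin area integral $S$
of a smooth compactly supported kernel satisfies
\begin{equation}\label{cww}
\int (Sf)^2w\le C\int |f|^2Mw
\end{equation}
for every weight $w$, where $M$ is the Hardy--Littlewood maximal operator;
see also \cite{CW}. Gong and Yan \cite{GY} proved \eqref{cww} for area
integrals built from a self-adjoint operator with Gaussian heat kernel
bounds. The kernels of these area integrals need not be continuous. They
belong to the theory of Duong and McIntosh \cite{DM}, in which smoothness is
replaced by the requirement that the kernel be almost reproduced by some
approximation to the identity.

Much of Calder\'on--Zygmund theory is known in that setting, including weak
type estimates \cite{DM}, Hardy space duality \cite{DY} and sharp $A_p$
bounds \cite{BD}. All these results start from an operator that is already
known to be bounded on $L^2$, usually by functional calculus. In the
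classical theory, $L^2$ boundedness is decided by the $T1$ theorem of David
and Journ\'e \cite{DJ} and its square function version \cite{CJ}. For
non-smooth kernels, the $T1$ theorems that we know are those of Bernicot
\cite{Be} and of Frey and Kunstmann \cite{FK}. Both assume a Poincar\'e
inequality, the conservation property $e^{-tL}1=1$, and a gradient square
function estimate.

These hypotheses force the functions reproduced by the semigroup to be
locally close to constants. The paraproduct then has a scalar symbol, and
Carleson's lemma applies. This mechanism is absent for the Dirichlet
Laplacian on a rough open set, or for a magnetic Schr\"odinger operator.
There the reproduced functions form an infinite-dimensional family that
changes with position and scale. In this paper we prove the $T1$ theorem
from upper bounds alone.

\medskip
\noindent{\bf 1.2. Assumptions, notation and definitions.}
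Let $(X,d)$ be a metric space with a Borel measure $\mu$. Put
$V(x,r)=\mu(B(x,r))$ and assume that, for some $n>0$,
\[
0<V(x,\rho r)\le C\rho^nV(x,r)<\infty\qquad(x\in X,\ r>0,\ \rho\ge1).
\]
Let $\Omega\subset X$ be any measurable set. We write $L^2=L^2(\Omega)$ and
extend functions on $\Omega$ by zero. Fix $0<\ep\le1$ and set
\[
\kappa_t(x,y)=\frac1{V(x,t+d(x,y))}\Big(\frac t{t+d(x,y)}\Big)^{\ep}.
\]

\smallskip
\noindent{\bf Assumption $(H)$.} The operators $A_t$, $t>0$, on $L^2$ have
kernels satisfying
\[
|a_t(x,y)|\le \frac C{V(x,t)}\exp\Big(-\frac{d(x,y)}{Ct}\Big),
\]
and the functions $f$ with $\|f-A_tf\|_2=O(t^\ep)$ as $t\to0$ are dense in
$L^2$.

\smallskip
The $A_t$ need not commute, be self-adjoint or preserve constants. The main
example is $A_t=e^{-t^2L}$, where $L$ is non-negative and self-adjoint and
the kernel of $e^{-tL}$ satisfies
\begin{equation}\tag{$GE$}
|p_t(x,y)|\le \frac C{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big).
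\end{equation}
The \emph{testing constant} of an operator $T$ is
\[
\N_A(T)=\sup_{t>0}\ \operatorname*{ess\,sup}_{y\in\Omega}\
V(y,t)^{1/2}\,\big\|T\big(a_t(\cdot,y)\big)\big\|_2 .
\]
Since $\|a_t(\cdot,y)\|_2\le CV(y,t)^{-1/2}$, we always have
$\N_A(T)\le C\|T\|_{2\to2}$.

Let $\theta_{x,t}$, $x\in X$, $t>0$, be a jointly measurable family of
functions on $\Omega$ such that, for $0<s\le t$,
\begin{equation}\label{theta}
|\theta_{x,t}(y)|\le\K\kappa_t(x,y),\qquad
|(I-A_s)\theta_{x,t}(y)|\le\K\Big(\frac st\Big)^{\ep}\kappa_t(x,y).
\end{equation}
The associated \emph{area integral} is
\[
S_\theta f(x)=\Big(\iint_{d(x,y)<t}|\langle f,\theta_{y,t}\rangle|^2
\frac{d\mu(y)\,dt}{V(y,t)\,t}\Big)^{1/2},\qquad x\in X.
\]
The heat area integrals $s_h$ and $S_H$ of \cite{GY} are of this form.

For singular integrals we allow a second family $\tilde A_t$ satisfying
$(H)$. Fix $C_0\ge3$. We require that for all balls $B=B(x,t)$ and
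$B'=B(y,t)$ with $d(x,y)\ge C_0t$,
\begin{equation}\label{DM}
\begin{split}
\|\one_B(I-\tilde A_t)T\one_{B'}\|_{2\to2}
&+\|\one_B(I-A_t)T^*\one_{B'}\|_{2\to2}\\
&\le\K\,\kappa_t(x,y)\,\big(\mu(B)\mu(B')\big)^{1/2}.
\end{split}
\end{equation}
This holds, with a comparable constant, if the kernels of $(I-\tilde A_t)T$
and $(I-A_t)T^*$ are bounded by $\K\kappa_t(x,y)$ for $d(x,y)\ge t$. That is
the usual pointwise form of the Duong--McIntosh condition.

\medskip
\noindent{\bf 1.3. Statement of the main results.}
The constants $C$ below depend only on $\ep$, $C_0$, and the constants in the
doubling condition and in the kernel bound of $(H)$ or $(GE)$.

\begin{theorem}\label{th1}
Assume $(H)$ and \eqref{theta}. Then $S_\theta$ is bounded on $L^2$ if and
only if $\N=\N_A(S_\theta)$ is finite. In that case, for $f\in L^2$,
\begin{itemize}
\item[(a)] $\|S_\theta f\|_2\le C(\K+\N)\|f\|_2$;
\item[(b)] $\int(S_\theta f)^2w\,d\mu\le C(\K+\N)^2\int|f|^2Mw\,d\mu$ for
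every locally integrable $w\ge0$;
\item[(c)] $\|S_\theta f\|_p\le C(\K+\N)\,p^{1/2}\|f\|_p$ for $2\le p<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Let $A_t$ and $\tilde A_t$ satisfy $(H)$, and let $T$ be a bounded operator
on $L^2$ satisfying \eqref{DM}. Then
\[
\|T\|_{2\to2}\le C\big(\K+\N_A(T)+\N_{\tilde A}(T^*)\big).
\]
\end{theorem}

The boundedness of $T$ is only a qualitative hypothesis; in practice one
applies the theorem to truncations. If $\Omega=X=\mathbb R^n$ and
$A_t=\tilde A_t$ is the average over balls of radius $t$, the testing
condition reads $\|T\one_B\|_2+\|T^*\one_B\|_2\le C|B|^{1/2}$. This is a
standard form of the David--Journ\'e theorem; compare
\cite[Chapter VII]{St}. If $L$ satisfies $(GE)$ on a subset of $\mathbb R^n$
and $A_t=\tilde A_t=e^{-t^2L}$, the condition reads
\[
\|Tp_t(\cdot,y)\|_2+\|T^*p_t(\cdot,y)\|_2\le Ct^{-n/4}.
\]

In the next result the testing condition holds automatically.

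\begin{theorem}\label{th3}
Let $L$ be a non-negative self-adjoint operator on $L^2(\Omega)$ satisfying
$(GE)$, and let $b$ be a bounded Lipschitz function on $X$. Then
multiplication by $b$ preserves the domain $D(\sqrt L)$, and for
$1<p<\infty$,
\[
\big\|[b,\sqrt L]f\big\|_p\le C_p\Lip(b)\,\|f\|_p,\qquad f\in D(\sqrt L)\cap L^p .
\]
\end{theorem}

For $L=-\Delta$ this is Calder\'on's theorem \cite{Ca}. Theorem \ref{th3}
applies to the Dirichlet Laplacian on every open subset of $\mathbb R^n$, and
to $(i\nabla+\mathbf a)^2+W$ for all real $\mathbf a\in L^2_{\rm loc}$ and
$0\le W\in L^1_{\rm loc}$. It also applies to the Laplacian of any complete
doubling manifold with Gaussian upper bounds. It is not a fact of abstract
operator theory: boundedness of $[b,D]$ does not imply boundedness of
$[b,|D|]$ for a general self-adjoint $D$ \cite{Mc}.

The main step is a Carleson embedding theorem for the functions reproduced
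by $A_t$, Proposition \ref{main}. For functions with values in a fixed
finite-dimensional space, embedding theorems with vector testing conditions
are known, and they fail in infinite dimensions \cite{NPTV,CT}. Here there is
no fixed space. We argue by downward induction on the number of reproduced
functions that stay linearly independent throughout a stopping region.
Whatever is not close to their span either collapses onto it quickly, or
supplies one more independent function. The kernel bound makes $A_t$ locally
Hilbert--Schmidt, so the induction has bounded length. Bounding the number of
independent harmonic functions by compactness is an idea from \cite{CM}. The
treatment of the principal part in Lemma \ref{para} is the familiar one from
proofs of $T1$ theorems and of the Kato conjecture \cite{CJ,AHLMT}.

Section 2 introduces local norms adapted to $A_t$, and Section 3 proves the
embedding theorem. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in
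Sections 4, 5 and 6. We write $F\ls G$ for $F\le CG$, and $c$ denotes a small
positive constant.

\section{Notation and preliminaries}

We use the dyadic cubes of Christ \cite[Theorem 11]{Ch}. There are
$\delta\in(0,1)$, lengths $\ell_k=C\delta^k$ and nested partitions $\D_k$,
$k\in\mathbb Z$, of $X$ modulo null sets. Each $Q\in\D_k$ has diameter less
than $\ell_k$, contains a ball $B(x_Q,c\ell_k)$, and satisfies
\begin{equation}\label{thin}
\mu\{x\in Q: d(x,X\setminus Q)\le s\ell_k\}\ls s^\sigma\mu(Q),\qquad s>0,
\end{equation}
for some $\sigma>0$. Cubes carry their generation, so $P\subset Q$ means that
$P$ is $Q$ or a descendant of $Q$. The parent of $Q$ is $\hat Q$. We write
$A_k$ and $\kappa_k$ for $A_{\ell_k}$ and $\kappa_{\ell_k}$.

Up to constants, $\kappa_t(x,y)$ is symmetric and is unchanged when $x$ or $y$
moves by $O(t)$. For $s\le t$,
\begin{gather}
\kappa_s\ls(t/s)^n\kappa_t,\qquad
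\kappa_s(x,y)\ls(s/t)^\ep\kappa_t(x,y)\quad\text{if }d(x,y)\ge t,\label{k1}\\
\int_{d(x,y)\ge\rho t}\kappa_t(x,y)\,d\mu(y)\ls(1+\rho)^{-\ep},\quad
\int\kappa_t(x,y)\kappa_s(y,z)\,d\mu(y)\ls\kappa_t(x,z).\label{k2}
\end{gather}
For the last bound, note that $\kappa_t(x,y)\ls\kappa_t(x,z)$ when
$2d(y,z)\le t+d(x,z)$, and that $\kappa_s(y,z)\ls\kappa_t(x,z)$ otherwise.

For a function $f$ with values in a Hilbert space and $Q\in\D_k$, put
\[
|f|_Q^2=\frac1{\mu(Q)}\int_Q|f|^2d\mu,\qquad
[f]_Q^2=\int\kappa_k(x_Q,y)|f(y)|^2d\mu(y).
\]
Then $|f|_Q\ls[f]_Q$, and \eqref{k2} gives, for $j\ge k$,
\begin{equation}\label{fub}
\sum_{P\in\D_j,\,P\subset Q}\mu(P)[f]_P^2\ls\mu(Q)[f]_Q^2,\qquad
\sum_{P\in\D_j}\mu(P)[f]_P^2\ls\|f\|_2^2 .
\end{equation}
We call a family of bounded operators $Z_k$ \emph{local with constant} $K$ if
\[
\|\one_PZ_k\one_{P'}\|_{2\to2}\le
K\kappa_k(x_P,x_{P'})\big(\mu(P)\mu(P')\big)^{1/2},\qquad P,P'\in\D_k .
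\]
By \eqref{k2}, adjoints, products and index shifts of local families are
local. Moreover $[Z_kf]_Q\ls K[f]_Q$ for $Q\in\D_k$.

Let $\lambda=\delta^{-\ep}$ and $D_j=I-A_j$. The role of the gradient at scale
$\ell_k$ is played by the $\ell^2$-valued function
\[
\nabla_kh=\big(\lambda^{(j-k)/2}D_jh\big)_{j\ge k}.
\]
It satisfies $|\nabla_kh|^2=|D_kh|^2+\lambda|\nabla_{k+1}h|^2$. The space
$\V=\{h\in L^2:\|\nabla_kh\|_2<\infty\}$ does not depend on $k$. By $(H)$,
$\nabla_k$ is a closed operator with dense domain $\V$. For $h\in\V$ and
$Q\in\D_k$ define
\[
\|h\|_Q=[h]_Q+[\nabla_kh]_Q,\qquad h_Q^*(x)=\sup_{x\in P\subset Q}\|h\|_P .
\]

\begin{lemma}\label{norms}
Let $Q\in\D_k$ and $h\in\V$, and put $q=2+\ep/n$.
\begin{itemize}
\item[(a)] $|h|_Q\ls\|h\|_Q$, and $\|h\|_P\ls\|h\|_Q$ for every child $P$ of $Q$.
\item[(b)] $\int_Q(h_Q^*)^q\,d\mu\ls\mu(Q)\|h\|_Q^q$.
\item[(c)] There is $C_1$ such that for each $\eta>0$ there is
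$m=m(\eta)\ge1$ with
\[
\sum_{P\in\D_{k+m},\,P\subset Q}\mu(P)\|h\|_P^2
\le\mu(Q)\big(C_1|h|_Q^2+\eta\|h\|_Q^2\big).
\]
\item[(d)] A subset of $\{h\in\V:\|h\|_Q\le1\}$ that is $\eta$-separated for
$|\cdot|_Q$ has at most $N(\eta)$ elements.
\end{itemize}
The numbers $C_1$, $m(\eta)$ and $N(\eta)$ do not depend on $Q$ or $h$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{k1}. For the rest let $\|h\|_Q\le1$.

(b) We claim that for every $j\ge0$ and $P\subset Q$,
\[
\|h\|_P\ls\delta^{-jn/2}+\lambda^{-j/2}[\nabla_kh]_P .
\]
If $P$ is at most $j$ generations below $Q$, this follows from \eqref{k1}.
Otherwise write $h=A_{k+j}h+D_{k+j}h$. We have
$|a_{k+j}|\ls\kappa_{k+j}$, so
\[
|A_{k+j}h(x)|^2\ls\delta^{-jn}\int\kappa_k(x,y)|h(y)|^2d\mu(y),
\]
and $[A_{k+j}h]_P\ls\delta^{-jn/2}$ by \eqref{k2}. Both $D_{k+j}h$ and the
gradient of $h$ at the scale of $P$ are pointwise at most
$\lambda^{-j/2}|\nabla_kh|$. This proves the claim.

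For $x\in P$ we have
$[\nabla_kh]_P^2\ls1+M(\one_{B(x_Q,2\ell_k)}|\nabla_kh|^2)(x)$. The weak type
$(1,1)$ of $M$ therefore gives
\[
\mu\{x\in Q:h_Q^*(x)>C\delta^{-jn/2}\}\ls\delta^{j(n+\ep)}\mu(Q).
\]
As $q<2+2\ep/n$, (b) follows.

(c) Take $m$ even. By \eqref{fub}, the gradient terms contribute
$O(\lambda^{-m})\mu(Q)$, and the terms $[\one_Qh]_P$ contribute at most
$C\mu(Q)|h|_Q^2$. It remains to consider $[\one_{X\setminus Q}h]_P$, which is
at most $h_Q^*(x)$ for $x\in P$. If $d(x,X\setminus Q)\ge\ell_{k+m/2}$, then
\eqref{k1} improves this to $C\delta^{\ep m/4}h_Q^*(x)$. The other points
have measure $O(\delta^{\sigma m/2})\mu(Q)$ by \eqref{thin}. By (b) and
H\"older's inequality, these terms contribute $o(1)\mu(Q)$ as $m\to\infty$,
uniformly in $Q$ and $h$.

(d) Choose $j$, depending only on $\eta$, with $|h-A_{k+j}h|_Q\le\eta/8$ for
all $h$ in the set. For $x\in Q$ we have
$|a_{k+j}(x,y)|\ls\delta^{-jn}\kappa_k(x_Q,y)$. Hence $A_{k+j}$, as a map from
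the Hilbert norm $[\,\cdot\,]_Q$ to $|\cdot|_Q$, has Hilbert--Schmidt norm
$O(\delta^{-jn})$. It is thus within $\eta/8$ of an operator whose rank and
norm are bounded in terms of $\eta$.
\end{proof}

If $\Lip(\chi)\le1/\ell_k$ and $j\ge k$, the kernel of $[D_j,\chi]$ vanishes
where $\chi(x)=\chi(y)$, and it is bounded by
\begin{equation}\label{comm}
C\delta^{j-k}V(x,\ell_j)^{-1}e^{-c\,d(x,y)/\ell_j}.
\end{equation}
Since $\lambda\delta^2<1$, the commutator $[\nabla_k,\chi]$ is bounded on
$L^2$. For $Q\in\D_k$, let $\chi_Q$ be such a function with $0\le\chi_Q\le1$,
equal to $1$ on $B(x_Q,2\ell_k)$ and to $0$ outside $B(x_Q,3\ell_k)$.

\begin{lemma}\label{bump}
Let $T$ be a linear map from $L^2$ to a Hilbert space, with
$\N_A(T)\le1\le\tau$ and $\|T\|\le\tau$. Put $\gamma=n/(n+\ep)$. If $v\in\V$
and $\varphi=c\,d(\cdot,x_0)/\ell_k$, then
\begin{equation}\label{bump1}
\|Tv\|\ls\tau^\gamma\big(\|e^\varphi v\|_2+\|\nabla_kv\|_2\big).
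\end{equation}
In particular, for $u\in\V$ and every cube $Q$,
\begin{equation}\label{bump2}
\|T(\chi_Qu)\|\ls\tau^\gamma\mu(Q)^{1/2}\|u\|_Q .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$, Minkowski's inequality, the Cauchy--Schwarz inequality and
doubling give
\[
\|TA_{k+j}v\|\le\int V(y,\ell_{k+j})^{-1/2}|v(y)|\,d\mu(y)
\ls\delta^{-jn/2}\|e^\varphi v\|_2 .
\]
Also $\|TD_{k+j}v\|\le\tau\delta^{j\ep/2}\|\nabla_kv\|_2$. Choosing
$\delta^{-j(n+\ep)/2}\approx\tau$ proves \eqref{bump1}.

For \eqref{bump2}, let $Q\in\D_k$ and $x_0=x_Q$. The kernel of $[D_j,\chi_Q]$
vanishes unless $x$ or $y$ lies in $B(x_Q,3\ell_k)$. So \eqref{comm} gives
$\|[\nabla_k,\chi_Q]u\|_2\ls\mu(Q)^{1/2}[u]_Q$. Now apply \eqref{bump1} to
$v=\chi_Qu$.
\end{proof}

\section{An auxiliary embedding theorem}

\begin{prop}\label{main}
Let $\mathcal H$ be a Hilbert space, and let
$\Theta_k:L^2\to L^2(X;\mathcal H)$, $k\in\mathbb Z$, satisfy the following.
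\begin{itemize}
\item[(i)] The family $\Theta_k$ is local with constant $K$.
\item[(ii)] $\Theta_k^*g\in\V$ and $\|\Theta_k^*g\|_Q\le K[g]_Q$ for all $g$
and $Q\in\D_k$.
\item[(iii)] $\sum_{k\ge j}\int_Q|\Theta_ku|^2d\mu\le K^2\mu(Q)\|u\|_Q^2$ for
all $u\in\V$ and $Q\in\D_j$.
\end{itemize}
Then $\sum_k\|\Theta_kf\|_2^2\ls K^2\|f\|_2^2$.
\end{prop}

We may take $K=1$. By duality it suffices to prove, for finitely many
non-zero $g_k\in L^2(X;\mathcal H)$, that
\begin{equation}\label{synth}
\Big\|\sum_k\Theta_k^*g_k\Big\|_2^2\ls\sum_k\|g_k\|_2^2 .
\end{equation}
Fix the $g_k$. For $Q\in\D_k$ write $g_Q=g_k$ and $h_Q=\Theta_k^*g_k$. These
are global functions, not restricted to $Q$.

A \emph{tree} with top $Q_0$ is a finite set $\T$ of cubes $Q\subset Q_0$ that
contains, with each $Q$, all cubes between $Q$ and $Q_0$. Let $\partial\T$
consist of the cubes outside $\T$ whose parent is in $\T$. If $\T$ is empty,
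put $\partial\T=\{Q_0\}$. In both cases $\partial\T$ partitions $Q_0$. Define
\[
H_Q^\T=\sum_{P\in\T,\ P\supset\hat Q}h_P,\quad
E(\T)=\sum_{Q\in\partial\T}\mu(Q)\|H_Q^\T\|_Q^2,\quad
\Gamma(\T)=\sum_{Q\in\T}\mu(Q)[g_Q]_Q^2 .
\]
We shall show that $E(\T)\ls\Gamma(\T)$ for all trees. This implies
\eqref{synth}. Indeed, let the non-zero $g_k$ have $k_0\le k\le k_1$. Take for
$\T$ all cubes of these generations inside a cube $Q_0\in\D_{k_0}$, and sum
over $Q_0$ using \eqref{fub}.

\subsection{A paraproduct estimate}
Given numbers or vectors $\psi_Q$, $Q\in\T$, put $\psi_Q=0$ for all other
cubes and define
\[
\psi^*(x)=\sup_{Q\ni x}|\psi_Q|,\qquad
\Var(\psi)^2=\sum_Q\mu(Q)|\psi_Q-\psi_{\hat Q}|^2 .
\]
We use Carleson's lemma in the following form. If $c_Q\ge0$ for $Q$ in a
finite family of cubes, and $\sum_{Q\subset R}c_Q\le\mu(R)$ for each $R$ in
the family, then $\sum c_Q|\psi_Q|^2\le\|\psi^*\|_2^2$.

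\begin{lemma}\label{para}
Let $u\in\V$ satisfy $\|u\|_Q\le1$ for all $Q\in\T$, and let the $\psi_Q$ be
scalars. Then
\[
\Big|\sum_{Q\in\T}\int_Qh_Q\,\overline{\psi_Qu}\,d\mu\Big|
\ls\Gamma(\T)^{1/2}\big(\|\psi^*\|_2+\Var(\psi)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi_k=\sum_{Q\in\D_k}\psi_Q\one_Q$. The cubes of generation $k$
contribute
\[
\langle g_k,\Theta_k(\psi_ku)\rangle=\langle g_k,\psi_k\Theta_ku\rangle
+\sum_{P,P'\in\D_k}\overline{(\psi_P-\psi_{P'})}\,
\langle\one_{P'}g_k,\Theta_k(\one_Pu)\rangle .
\]
By (iii) and Carleson's lemma, the first terms sum to
$O(\Gamma(\T)^{1/2}\|\psi^*\|_2)$.

In the double sum, only pairs with $P\in\T$ or $P'\in\T$ occur. If $P\in\T$
we use $|u|_P\ls1$, and if $P'\in\T$ we use $[u]_{P'}\le1$. This gives
\[
\sum_{P\in\T\text{ or }P'\in\T}
\kappa_k(x_P,x_{P'})\mu(P)\mu(P')|g_k|_{P'}^2|u|_P^2
\ls\Gamma_k:=\sum_{Q\in\T\cap\D_k}\mu(Q)[g_k]_Q^2 .
\]
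By (i) and the Cauchy--Schwarz inequality, the double sum is
$O(\Gamma_k^{1/2}e_k(\psi_k))$, where
\[
e_k(F)^2=\iint\kappa_k(x,y)|F(x)-F(y)|^2d\mu(x)\,d\mu(y).
\]
If $F$ is constant on the cubes of $\D_j$ and $j\le k$, then \eqref{k2} and
\eqref{thin} give
\[
e_k(F)^2\ls\sum_{R\in\D_j}|F|_R^2\int_R\int_{X\setminus R}\kappa_k\,d\mu\,d\mu
\ls\delta^{c(k-j)}\|F\|_2^2 .
\]
Apply this to each term of $\psi_k=\sum_{j\le k}(\psi_j-\psi_{j-1})$. Young's
inequality yields
$\sum_ke_k(\psi_k)^2\ls\sum_j\|\psi_j-\psi_{j-1}\|_2^2=\Var(\psi)^2$.
\end{proof}

\subsection{The induction}
Fix $c_0\in(0,1)$ with $C_1c_0^2\le1/32$. By Lemma \ref{norms}(b) we can fix
$\Lambda\ge1$ such that, for all $h\in\V$ and all cubes $R$,
\begin{equation}\label{Lam}
\int_{\{x\in R:\,h_R^*>\Lambda\|h\|_R\}}(h_R^*)^2d\mu
\le\tfrac1{32}\mu(R)\|h\|_R^2 .
\end{equation}
Write $\dist_Q$ for distance in the seminorm $|\cdot|_Q$. We call $\T$ a
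\emph{$\nu$-tree} if there are $u_1,\dots,u_\nu\in\V$ such that
\begin{equation}\label{nutree}
\|u_i\|_Q\le\Lambda,\qquad
\dist_Q\big(u_i,\operatorname{span}(u_1,\dots,u_{i-1})\big)\ge c_0
\end{equation}
for all $Q\in\T$ and $1\le i\le\nu$. Every tree is a $0$-tree. Proposition
\ref{main} is therefore the case $\nu=0$ of the next lemma.

\begin{lemma}\label{ind}
For each $\nu\ge0$ there is $K_\nu$ such that $E(\T)\le K_\nu\Gamma(\T)$ for
all $\nu$-trees $\T$.
\end{lemma}

\begin{proof}
By Lemma \ref{norms}(d), a $\nu$-tree is empty if $\nu>N(c_0/\Lambda)$. So we
may assume the assertion for $\nu+1$ and prove it for $\nu$. In this proof,
implicit constants may depend on $\nu$ and $K_{\nu+1}$. The constants $c_0$
and $\Lambda$ do not.

Let $\T$ be a non-empty $\nu$-tree with top $Q_0$, and put $\Gamma=\Gamma(\T)$.
For $\beta\in\mathbb C^\nu$ let $U\beta=\sum\beta_iu_i$. By Lemma
\ref{norms}(a), and by estimating $\beta_\nu,\beta_{\nu-1},\dots$ in turn from
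\eqref{nutree}, we get
\begin{equation}\label{U}
\|U\beta\|_Q\ls|\beta|\quad(Q\in\T\cup\partial\T),\qquad
|U\beta|_Q\gtrsim|\beta|\quad(Q\in\T).
\end{equation}

\smallskip
\noindent\emph{Step 1: decomposition into blocks.}
We split $\T$ into subtrees $\B_R$ with tops $R$, called blocks. At each top,
and at each $R\in\partial\T$, we define $\xi_R\in\mathbb C^\nu$ and $r_R\in\V$
with
\begin{equation}\label{split}
H_R^\T=U\xi_R+r_R .
\end{equation}
The first top is $Q_0$, with $\xi_{Q_0}=0$ and $r_{Q_0}=0$.

Suppose that $R\in\T$ is a top, and let $\rho=\|r_R\|_R$. Let $\B^0$ be the set
of $Q\in\T$, $Q\subset R$, such that every $P$ with $Q\subset P\subset R$
satisfies
\[
\|r_R\|_P\le\Lambda\rho,\qquad
\dist_P\big(r_R,\operatorname{span}(u_1,\dots,u_\nu)\big)>c_0\rho .
\]
If $\rho=0$, then $\B^0$ is empty. If $\B^0$ is not empty, it is a
$(\nu+1)$-tree with $u_{\nu+1}=r_R/\rho$. So
$E(\B^0)\le K_{\nu+1}\Gamma(\B^0)$ in all cases.

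Each $Q\in\partial\B^0$ is of one of three types.
\begin{itemize}
\item[(I)] $Q\in\partial\T$.
\item[(II)] $Q\in\T$ and $\|r_R\|_Q>\Lambda\rho$.
\item[(III)] $Q\in\T$, $\|r_R\|_Q\le\Lambda\rho$, and
$|r_R-U\beta_Q|_Q\le c_0\rho$ for some $\beta_Q\in\mathbb C^\nu$.
\end{itemize}
For types I and II put $\beta_Q=0$; the parent of such a cube lies in $\B^0$.
By \eqref{U} and Lemma \ref{norms}(a), in all three cases
\[
|\beta_Q|+\|r_R-U\beta_Q\|_Q\le C_\nu\rho .
\]
Let $m=m(\eta)$ be given by Lemma \ref{norms}(c), with $\eta=1/(16C_\nu^2)$.
The block $\B_R$ consists of $\B^0$ together with all cubes of $\T$ that lie in
a cube $Q$ of type III and are fewer than $m$ generations below $Q$. Note that
$R\in\B_R$. Each cube of $\partial\B_R$ is at most $m$ generations below a cube
of $\partial\B^0$. Hence Lemma \ref{norms}(a) and (ii) give
\begin{equation}\label{block}
E(\B_R)\ls E(\B^0)+\Gamma(\B_R)\ls\Gamma(\B_R).
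\end{equation}

For $R'\in\partial\B_R$, let $Q\in\partial\B^0$ contain $R'$, and put
\begin{equation}\label{update}
\xi_{R'}=\xi_R+\beta_Q,\qquad r_{R'}=r_R-U\beta_Q+H_{R'}^{\B_R}.
\end{equation}
Then \eqref{split} holds at $R'$. The cubes of $\partial\B_R\cap\T$ are the new
tops, and the other cubes of $\partial\B_R$ belong to $\partial\T$.

A new top is either of type II, or exactly $m$ generations below a cube of type
III. We apply \eqref{Lam} to the former and Lemma \ref{norms}(c) to the latter:
\[
\sum_{R'\in\partial\B_R\cap\T}\mu(R')\|r_R-U\beta_Q\|_{R'}^2
\le\Big(\frac1{32}+C_1c_0^2+\eta C_\nu^2\Big)\mu(R)\rho^2
\le\frac18\mu(R)\rho^2 .
\]
With \eqref{block} and \eqref{update}, this gives
\[
\sum_{R'\in\partial\B_R\cap\T}\mu(R')\|r_{R'}\|_{R'}^2
\le\frac14\mu(R)\|r_R\|_R^2+C\,\Gamma(\B_R).
\]
The construction ends because $\T$ is finite, and the blocks partition $\T$.
Summing over all tops and using $r_{Q_0}=0$, we obtain
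\[
\sum_{R\text{ a top}}\mu(R)\|r_R\|_R^2\ls\Gamma .
\]

Let $\F$ consist of the tops other than $Q_0$ and the cubes of $\partial\T$.
For $R\in\F$, let $R^+$ be the top with $R\in\partial\B_{R^+}$, and put
$\alpha_R=\xi_R-\xi_{R^+}$. We have
$|\alpha_R|+\|r_{R^+}-U\alpha_R\|_R\ls\|r_{R^+}\|_{R^+}$. Using \eqref{block}
and \eqref{update} once more,
\begin{equation}\label{step1}
\sum_{R\in\F}\mu(R)\big(\|r_R\|_R^2+|\alpha_R|^2\big)\ls\Gamma .
\end{equation}
If $\nu=0$, then $H_R^\T=r_R$ and the proof is complete.

\smallskip
\noindent\emph{Step 2: the coefficients.}
Let $\nu\ge1$ and $\xi=\sum_{Q\in\partial\T}\xi_Q\one_Q$. By \eqref{U},
\eqref{split} and \eqref{step1}, it suffices to prove $\|\xi\|_2^2\ls\Gamma$.

Let $\phi_R$ be the average of $\xi$ over $R$. Define the Gram matrix $\Sigma_R$
by
\[
\langle\Sigma_R\beta,\beta'\rangle
=\frac1{\mu(R)}\int_RU\beta\,\overline{U\beta'}\,d\mu .
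\]
By \eqref{U}, $\Sigma_R$ is bounded on $\T\cup\partial\T$ and $\Sigma_R^{-1}$ is
bounded on $\T$. For each top $R$ and each $Q\in\B_R$, put
$\psi_Q=\Sigma_R^{-1}\phi_R$. The dyadic maximal theorem gives
$\|\psi^*\|_2\ls\|\xi\|_2$. For $R\in\F$ let
\[
\omega_R=\phi_R-\Sigma_R\psi_{R^+}
=(\phi_R-\phi_{R^+})-(\Sigma_R-\Sigma_{R^+})\psi_{R^+}.
\]
Both $\phi_R$ and $\Sigma_R$ are martingales along the stopping cubes. In
particular, for each top $R_0$, with the Hilbert--Schmidt norm on matrices,
\[
\sum_{R\in\F,\ R^+\subset R_0}\mu(R)|\Sigma_R-\Sigma_{R^+}|^2
\le\sum_{Q\in\partial\T,\ Q\subset R_0}\mu(Q)|\Sigma_Q|^2\ls\mu(R_0).
\]
Orthogonality and Carleson's lemma, applied on the family of tops, now give
\begin{equation}\label{omega}
\sum_{R\in\F}\mu(R)|\omega_R|^2\ls\|\xi\|_2^2 .
\end{equation}
The sequence $\psi$ jumps only at $Q_0$ and at the cubes of $\F$. At a top
$R\ne Q_0$ the jump is $\Sigma_R^{-1}\omega_R$. At $Q_0$ and at the disjoint
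cubes of $\partial\T$, it is at most $\psi^*$. Therefore
\begin{equation}\label{var}
\|\psi^*\|_2+\Var(\psi)\ls\|\xi\|_2 .
\end{equation}

Since $\xi=\sum_{R\in\F}\alpha_R\one_R$,
\[
\|\xi\|_2^2=\sum_{R\in\F}\mu(R)\langle\alpha_R,\phi_R\rangle
=\sum_{R\in\F}\mu(R)\langle\alpha_R,\omega_R\rangle
+\sum_{R\in\F}\int_RU\alpha_R\,\overline{U\psi_{R^+}}\,d\mu .
\]
The first sum on the right is $O(\Gamma^{1/2}\|\xi\|_2)$, by \eqref{step1} and
\eqref{omega}. In the second, insert
$U\alpha_R=H_R^{\B_{R^+}}+r_{R^+}-r_R$ from \eqref{update} and sum by parts.
Since $r_{Q_0}=0$ and $\psi$ vanishes on $\partial\T$, the second sum equals
\[
\sum_{Q\in\T}\int_Qh_Q\,\overline{U\psi_Q}\,d\mu
+\sum_{R\in\F}\int_Rr_R\,\overline{U(\psi_R-\psi_{R^+})}\,d\mu .
\]
For the first of these terms, apply Lemma \ref{para} to each $u_i/\Lambda$. For
the second, use \eqref{U} and \eqref{step1}. By \eqref{var}, both are
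$O(\Gamma^{1/2}\|\xi\|_2)$. Thus $\|\xi\|_2^2\ls\Gamma^{1/2}\|\xi\|_2$, which
proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Necessity was noted in the introduction. For sufficiency we may assume
$\K+\N\le1$.

\subsection{The $L^2$ estimate}
By Fubini's theorem,
\[
\|S_\theta f\|_2^2=\int_0^\infty\!\!\int_X|\langle f,\theta_{x,t}\rangle|^2
\,d\mu(x)\,\frac{dt}t .
\]
Setting $\theta_{x,t}=0$ for $t$ outside a compact subinterval of $(0,\infty)$
preserves the hypotheses. By monotone convergence we may therefore assume that
$\tau=\|S_\theta\|_{2\to2}$ is finite. We may also assume $\tau\ge1$.

Let $\Theta_kf(x)$ be the function $t\mapsto\langle f,\theta_{x,t}\rangle$ on
$(\ell_{k+1},\ell_k]$, viewed as an element of $L^2(dt/t)$. The first bound in
\eqref{theta} gives (i) of Proposition \ref{main}. The two bounds together give,
for $j\ge k$,
\[
|\Theta_k^*g(y)|+\delta^{-\ep(j-k)}|D_j\Theta_k^*g(y)|
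\ls\int\kappa_k(y,z)\,(\kappa_k|g|)(z)\,d\mu(z)+(\kappa_k|g|)(y),
\]
where $\kappa_k|g|$ denotes the integral of $|g|$ against the kernel
$\kappa_k$. Since $\lambda\delta^{2\ep}<1$, (ii) follows from \eqref{k2}.

For (iii), let $Q\in\D_j$ and write $u=\chi_Qu+(1-\chi_Q)u$. By \eqref{bump2},
\[
\sum_k\|\Theta_k(\chi_Qu)\|_2^2\ls\tau^{2\gamma}\mu(Q)\|u\|_Q^2 .
\]
For $P\in\D_k$ with $P\subset Q$, locality and \eqref{k1} give
\begin{equation}\label{far}
|\Theta_k((1-\chi_Q)u)|_P\ls[(1-\chi_Q)u]_P\ls\delta^{\ep(k-j)/2}[u]_Q .
\end{equation}
So Proposition \ref{main} applies with $K\ls\tau^\gamma$, and yields
$\tau\ls\tau^\gamma$. As $\gamma<1$, this proves (a).

\subsection{The weighted estimate}
We combine the level set argument of \cite{CWW} with an estimate for the tails.
Only (a) and the size condition are used. Let $w_t(y)$ be the average of $w$ on
$B(y,t)$, so that
\[
\int(S_\theta f)^2w\,d\mu
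=\iint|\langle f,\theta_{y,t}\rangle|^2w_t(y)\,d\mu(y)\frac{dt}t .
\]
We may assume that $w\not\equiv0$ and $\int|f|^2Mw<\infty$. Put
\begin{gather*}
\Omega_l=\{2^l<Mw\le2^{l+1}\},\qquad f_l=f\one_{\Omega_l},\\
F_k=\{(y,t):2^k<w_t(y)\le2^{k+1}\}.
\end{gather*}
For $z\in\Omega_l$ we have $w_t(y)\ls(1+d(y,z)/t)^n2^l$. Hence there is a
constant $i_0$ such that, for $i\ge i_0$ and $(y,t)\in F_{l+i}$,
\[
r(y):=d(y,\Omega_l)\ge c\,2^{i/n}t\ge4t .
\]
On $F_k$ split $f=\sum_{l>k-i_0}f_l+\sum_{i\ge i_0}f_{k-i}$. By (a), the first
part contributes at most
\[
C\sum_k2^k\sum_{l>k-i_0}\|f_l\|_2^2\ls\int|f|^2Mw\,d\mu .
\]

Now fix $l$ and $i\ge i_0$, and let
$\Phi(x)=\int\kappa_{r(x)}(x,z)|f_l(z)|\,d\mu(z)$ when $r(x)>0$. For
$(y,t)\in F_{l+i}$ and $x\in B(y,t)$ we have $r(x)\approx r(y)$ and
$|\langle f_l,\theta_{y,t}\rangle|\ls(t/r(x))^\ep\Phi(x)$. Thus
\[
\iint_{F_{l+i}}|\langle f_l,\theta_{y,t}\rangle|^2w_t(y)\,d\mu(y)\frac{dt}t
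\ls2^{-2\ep i/n}\int_{\{r>0\}}\Phi^2w\,d\mu .
\]
We have $\Phi(x)\ls Mf_l(x')$ for every $x'\in B(x,r(x)/2)$. Also
$w_{r(x')}(x')\ls2^l$, because $B(x',2r(x'))$ meets $\Omega_l$. Averaging in
$x'$ and using Fubini's theorem,
\[
\int_{\{r>0\}}\Phi^2w\,d\mu\ls2^l\|Mf_l\|_2^2\ls2^l\|f_l\|_2^2 .
\]
Sum in $l$, and then in $i$ by Minkowski's inequality. This proves (b).

Part (c) follows from (b) by duality, as in \cite{FP}, since $M$ has norm $O(p)$
on $L^{(p/2)'}$. \qed

\section{Proof of Theorem \ref{th2}}

No Littlewood--Paley decomposition comes with the family $A_t$, so we first
construct one.

\subsection{A Littlewood--Paley decomposition}
Define
\[
J_k=(I+\nabla_k^*\nabla_k)^{-1},\qquad G_k=\nabla_kJ_k,\qquad
q_k(u,v)=\langle\nabla_ku,\nabla_kv\rangle,
\]
and write $q_k(u)=q_k(u,u)$. For $f\in L^2$ and $g\in L^2(\Omega;\ell^2)$, the
function $y=J_kf+G_k^*g$ is the unique element of $\V$ with
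\begin{equation}\label{weak}
\langle y,v\rangle+q_k(y,v)=\langle f,v\rangle+\langle g,\nabla_kv\rangle,
\qquad v\in\V.
\end{equation}
In particular,
\begin{equation}\label{repr}
u-J_ku=G_k^*\nabla_ku,\qquad u\in\V .
\end{equation}
Since $\V$ is dense and $\|\nabla_ku\|_2\to0$ for $u\in\V$, it follows that
$J_k\to I$ strongly as $k\to+\infty$.

\begin{lemma}\label{LP}
\begin{itemize}
\item[(a)] If $\varphi$ is real and $\Lip(\varphi)\le c/\ell_k$, the solution of
\eqref{weak} satisfies
\[
\|e^\varphi y\|_2+\|e^\varphi\nabla_ky\|_2\ls\|e^\varphi f\|_2+\|e^\varphi g\|_2 .
\]
In particular, the families $J_k$ and $G_k$ are local.
\item[(b)] $\sum_k\|G_kf\|_2^2\ls\|f\|_2^2$.
\item[(c)] $|\langle(J_k-J_{k-1})f,f'\rangle|\ls\|G_{k-1}f\|_2\|G_{k-1}f'\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use exponential perturbation in the manner of Davies. By truncation we
may assume that $\varphi$ is bounded. As in \eqref{comm}, the operators
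$E_\pm=e^{\pm\varphi}\nabla_ke^{\mp\varphi}-\nabla_k$ are bounded on $L^2$ with
norm $O(c)$. Put $Y=e^\varphi y$ and take $v=e^\varphi Y$ in \eqref{weak}:
\[
\|Y\|_2^2+\langle(\nabla_k+E_+)Y,(\nabla_k+E_-)Y\rangle
=\langle e^\varphi f,Y\rangle+\langle e^\varphi g,(\nabla_k+E_-)Y\rangle .
\]
For small $c$ the terms containing $E_\pm$ are absorbed, and the estimate
follows. Taking for $\varphi$ a multiple of the distance to a cube gives
exponential off-diagonal decay, and hence locality.

(b) The number $\langle J_kf,f\rangle$ is the maximum over $v\in\V$ of
$2\operatorname{Re}\langle f,v\rangle-\|v\|_2^2-q_k(v)$. Take $v=J_{k-1}f$ and
use $q_k\le\lambda^{-1}q_{k-1}$. This gives
\[
\langle J_kf,f\rangle-\langle J_{k-1}f,f\rangle
\ge(1-\lambda^{-1})\|G_{k-1}f\|_2^2 .
\]
Now sum in $k$, using $0\le J_k\le I$.

(c) The form $q'=q_{k-1}-q_k$ satisfies $0\le q'\le q_{k-1}$. By \eqref{weak},
the function $z=J_kf-J_{k-1}f$ satisfies
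\[
q_{k-1}(z)\ls\|z\|_2^2+q_k(z)=q'(J_{k-1}f,z).
\]
Hence $q_{k-1}(z)\ls\|G_{k-1}f\|_2^2$, and the same bound holds for
$q_{k-1}(J_kf)$. Finally, \eqref{weak} gives
$\langle z,f'\rangle=q'(J_kf,J_{k-1}f')$.
\end{proof}

\subsection{The paraproducts}
A tilde marks the objects built from $\tilde A_t$. Normalize so that
$\K+\N_A(T)+\N_{\tilde A}(T^*)\le1$, and assume that $\tau=\|T\|_{2\to2}\ge1$.
Put $\gamma'=(1+\gamma)/2<1$.

\begin{lemma}\label{Zloc}
The family $Z_k=\tilde G_kT$ is local with constant $C\tau^{\gamma'}$.
\end{lemma}

\begin{proof}
Let $P,P'\in\D_k$ and $\rho=d(x_P,x_{P'})/\ell_k$. Put
\[
\Delta=\kappa_k(x_P,x_{P'})\big(\mu(P)\mu(P')\big)^{1/2}\gtrsim(1+\rho)^{-n-\ep}.
\]
Let $f$ and $g$ have norm one and be supported in $P$ and $P'$ respectively. Put
$v=\tilde G_k^*g$ and $z=g-\tilde\nabla_kv$. We must show that
$|\langle v,Tf\rangle|\ls\tau^{\gamma'}\Delta$. With
$\varphi=c\,d(\cdot,x_{P'})/\ell_k$, Lemma \ref{LP}(a) gives
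\begin{equation}\label{vz}
\|e^\varphi v\|_2+\|e^\varphi z\|_2\ls1 .
\end{equation}

Let $C_2$ be a large constant. By \eqref{bump1} for $T^*$ and $\tilde A_t$, we
have $\|T^*v\|_2\ls\tau^\gamma$. This is sufficient if $\rho\le C_2\log(2\tau)$.

Suppose that $\rho>C_2\log(2\tau)$. Take $0\le\chi\le1$ with
$\Lip(\chi)\le1/\ell_k$, equal to $1$ on $B(x_{P'},\rho\ell_k/4)$ and to $0$
outside $B(x_{P'},\rho\ell_k/2)$. Write $F=Tf$. If $P''\in\D_k$ meets the support
of $\chi$ and $j\ge k$, split $P$ and $P''$ into cubes of $\D_j$ and sum the
squares of the bounds \eqref{DM}. By \eqref{k1},
\[
\|\one_{P''}\tilde D_jF\|_2
\ls\delta^{\ep(j-k)}\kappa_k(x_P,x_{P'})\big(\mu(P)\mu(P'')\big)^{1/2}.
\]
As $\lambda\delta^{2\ep}<1$, it follows that
$\|e^{-\varphi}\chi\tilde\nabla_kF\|_2\ls\Delta$, and that $\chi F\in\tilde\V$.
By \eqref{weak}, $\langle v,\chi F\rangle=\langle z,\tilde\nabla_k(\chi F)\rangle$.
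Therefore
\[
\langle v,F\rangle=\langle z,\chi\tilde\nabla_kF\rangle
+\langle z,[\tilde\nabla_k,\chi]F\rangle+\langle v,(1-\chi)F\rangle .
\]
By \eqref{vz}, the first term is $O(\Delta)$ and the third is $O(e^{-c\rho}\tau)$.
The kernel of $[\tilde D_j,\chi]$ vanishes unless
$d(x,x_{P'})+d(x,y)\ge\rho\ell_k/4$. So \eqref{comm} gives
$\|e^{-\varphi}[\tilde\nabla_k,\chi]\|_{2\to2}\ls e^{-c\rho}$, and the second term
is also $O(e^{-c\rho}\tau)$. If $C_2$ is large, then
$e^{-c\rho}\tau\le e^{-c\rho/2}\ls\Delta$.
\end{proof}

\begin{lemma}\label{pp}
For $i=0,1$ we have
$\sum_k\|\tilde G_kTJ_{k+i}f\|_2^2\ls\tau^{2\gamma'}\|f\|_2^2$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{main} to $\Theta_k=Z_kJ_{k+i}$, with
$K\ls\tau^{\gamma'}$. The families $J_{k+i}$ and $\nabla_kJ_{k+i}$ are local by
Lemma \ref{LP}(a). Together with Lemma \ref{Zloc}, this gives (i) and (ii).

For (iii), let $Q\in\D_j$ and $u\in\V$. By \eqref{repr},
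\[
\Theta_ku=\tilde G_kT(\chi_Qu)+Z_k\big((1-\chi_Q)u\big)
-Z_kG_{k+i}^*\nabla_{k+i}u .
\]
The first term is controlled by Lemma \ref{LP}(b) and \eqref{bump2}. The second
is estimated as in \eqref{far}. For the third, let $P\in\D_k$ with $P\subset Q$.
Locality gives
\[
|Z_kG_{k+i}^*\nabla_{k+i}u|_P\ls\tau^{\gamma'}\lambda^{-(k-j)/2}[\nabla_ju]_P .
\]
Square, sum over $P$ by \eqref{fub}, and then sum over $k\ge j$.
\end{proof}

\subsection{End of the proof}
Let $f,g\in L^2$, with $f$ supported in a ball $B(x_0,\ell_{k_0})$. Since
$J_k\to I$ and $\tilde J_k\to I$ strongly,
\begin{multline*}
\langle Tf,g\rangle=\langle TJ_{k_0}f,\tilde J_{k_0}g\rangle\\
+\sum_{k>k_0}\Big(\langle(\tilde J_k-\tilde J_{k-1})TJ_kf,g\rangle
+\langle(J_k-J_{k-1})f,T^*\tilde J_{k-1}g\rangle\Big).
\end{multline*}
The first term is $O(\tau^\gamma\|f\|_2\|g\|_2)$, by Lemma \ref{LP}(a) and
\eqref{bump1}. By Lemma \ref{LP}(c), the sum is at most a constant times
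\[
\sum_k\|\tilde G_{k-1}TJ_kf\|_2\|\tilde G_{k-1}g\|_2
+\sum_k\|G_{k-1}f\|_2\|G_{k-1}T^*\tilde J_{k-1}g\|_2 .
\]
The hypotheses are symmetric in $(T,A_t)$ and $(T^*,\tilde A_t)$. So Lemmas
\ref{LP}(b) and \ref{pp} bound this by $C\tau^{\gamma'}\|f\|_2\|g\|_2$. Hence
$\tau\ls\tau^{\gamma'}$, and $\tau\ls1$. \qed

\section{Proof of Theorem \ref{th3}}

We may assume that $b$ is real and $\Lip(b)\le1$. Take
$A_t=\tilde A_t=e^{-t^2L}$ and $\ep=1$. Then $(H)$ holds, because $D(L)$ is
dense. Write $\mathsf g_t(x,y)$ for a bound of the form
$CV(x,t)^{-1}\exp(-d(x,y)^2/(Ct^2))$, where $C$ may change from line to line. It
is standard that $(GE)$ implies $|t\,\partial_tp_t|\le\mathsf g_{\sqrt t}$; see
\cite{Da} and \cite[Theorem 6.17]{Ou}.

For $\alpha>0$ define the bounded operators
\[
R=R_\alpha=\frac1{\sqrt\pi}\int_\alpha^\infty(I-A_t)\frac{dt}{t^2},\qquad
T=[b,R]=-T^* .
\]
As $\alpha\to0$, $R_\alpha$ increases to $\sqrt L$. All estimates below are
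uniform in $\alpha$. Given $s>0$, split the integral at $t=s$, and write
accordingly $R=R_{<s}+R_{>s}$ and $T=T_{<s}+T_{>s}$. The kernel of $[b,A_t]$ is
at most $d(x,y)\mathsf g_t(x,y)$, and hence at most $t\,\mathsf g_t(x,y)$.

\smallskip
\noindent\emph{Large scales.}
For $t\ge s$, the kernel of
\[
(I-A_s)[b,A_t]=[b,(I-A_s)A_t]+[b,A_s]A_t
\]
is at most $s\,\mathsf g_t$. Integrating in $t$ gives
\begin{equation}\label{large}
|K_{(I-A_s)T_{>s}}(x,y)|\ls\kappa_s(x,y),\qquad
|K_{T_{>s}}(x,y)|\ls V(y,s+d(x,y))^{-1},
\end{equation}
where $K_Z$ denotes the kernel of $Z$. The second bound implies
$\|K_{T_{>s}}(\cdot,y)\|_2\ls V(y,s)^{-1/2}$. By Minkowski's inequality,
\begin{equation}\label{largetest}
\|T_{>s}(a_s(\cdot,y))\|_2\ls V(y,s)^{-1/2}.
\end{equation}

\smallskip
\noindent\emph{Small scales.}
Direct integration gives
\begin{equation}\label{small}
|K_{T_{<s}}(x,y)|\le\mathsf g_s(x,y)\qquad\text{if }d(x,y)\ge s .
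\end{equation}
We claim that for $B=B(x_0,s)$ and $u=a_s(\cdot,y)$,
\begin{equation}\label{smalltest}
\|\one_BT_{<s}u\|_2\le\mu(B)^{1/2}\mathsf g_s(x_0,y).
\end{equation}
Let $\chi$ be $1$ on $2B$ and $0$ outside $3B$, with $0\le\chi\le1$ and
$\Lip(\chi)\le1/s$. The part $(1-\chi)u$ is handled by \eqref{small}. Put
$b'=b-b(x_0)$. Then
\[
T_{<s}(\chi u)=b'R_{<s}(\chi u)-R_{<s}(b'\chi u).
\]
We have $|b'|\le s$ on $B$, and $\|R_{<s}v\|_2\le\|\sqrt Lv\|_2$. So it suffices
to estimate $\|\sqrt L(\zeta u)\|_2$ for $\zeta=s\chi$ and for $\zeta=b'\chi$.
Both functions are real and vanish outside $3B$, with $|\zeta|\ls s$ and
$\Lip(\zeta)\ls1$. We use the identity
\begin{multline*}
\langle(I-A_t)\zeta u,\zeta u\rangle
=\operatorname{Re}\langle(I-A_t)u,\zeta^2u\rangle\\
+\frac12\iint a_t(x,z)\big(\zeta(x)-\zeta(z)\big)^2u(z)\overline{u(x)}
\,d\mu(z)\,d\mu(x).
\end{multline*}
Divide by $t^2$ and let $t\to0$. By the spectral theorem and $(GE)$,
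\[
\|\sqrt L(\zeta u)\|_2^2\ls\|\one_{4B}\,s^2Lu\|_2\|\one_{4B}u\|_2+\|\one_{4B}u\|_2^2 .
\]
Since $|u|+s^2|Lu|\le\mathsf g_s(\cdot,y)$, this proves \eqref{smalltest}.

\smallskip
\noindent\emph{Conclusion.}
Sum \eqref{smalltest} over a cover of $X$ by balls of radius $s$ with bounded
overlap, and add \eqref{largetest}. This gives $\N_A(T)=\N_A(T^*)\ls1$. Next,
\[
(I-A_s)T=T_{<s}+(T_{<s}A_s)^*+(I-A_s)T_{>s}.
\]
The three terms satisfy the bound in \eqref{DM}, by \eqref{small},
\eqref{smalltest} and \eqref{large} respectively. Theorem \ref{th2} now gives
$\|T\|_{2\to2}\ls1$.

The same three estimates show that
\[
\int_{d(x,y)\ge s}|K_{T(I-A_s)}(x,y)|\,d\mu(x)\ls1\qquad(s>0,\ y\in\Omega).
\]
By \cite[Theorems 1 and 2]{DM}, an operator that is bounded on $L^2(\Omega)$ and
has this property is of weak type $(1,1)$, and is bounded on $L^p(\Omega)$ for
$1<p\le2$. Its bounds depend only on the constants involved. Since $T^*=-T$, we
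get $\|T\|_{p\to p}\le C_p$ for all $1<p<\infty$.

Finally, let $f\in D(\sqrt L)$. Then $R_\alpha(bf)=bR_\alpha f-Tf$ stays bounded
in $L^2$ as $\alpha\to0$. Hence $bf\in D(\sqrt L)$, and $Tf\to[b,\sqrt L]f$ in
$L^2$. Fatou's lemma completes the proof. \qed

\bigskip
\noindent{\bf Remarks.}

\smallskip
(i) The constant function has no special role in this generality. Let $\omega$ be
any measurable function with $|\omega|=1$. Then $\bar\omega T\omega$ satisfies the
hypotheses of Theorem \ref{th2} relative to $\bar\omega A_t\omega$ and
$\bar\omega\tilde A_t\omega$, with the same constants. The testing condition is
invariant under this change, whereas conditions on $T1$ are not.

\smallskip
(ii) Theorem \ref{th2} needs no semigroup and none of the structural hypotheses of
\cite{Be,FK}. It does not contain the results of \cite{FK}, which allow semigroups
without pointwise kernel bounds. We have also assumed exponential decay of $a_t$,
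while \cite{DM} allows polynomial decay.

\smallskip
(iii) The length of the induction in Lemma \ref{ind} is a covering number, so the
proof gives a very poor dependence on the constant in $(H)$. For the matrix
Carleson embedding theorem, the sharp growth in the dimension is logarithmic
\cite{NPTV}. We do not know the sharp dependence in Theorems \ref{th1} and
\ref{th2}.

\begin{thebibliography}{99}

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian,
The solution of the Kato square root problem for second order elliptic operators on
$\mathbb R^n$, \emph{Ann. of Math.} {\bf 156} (2002), 633--654.

\bibitem{Be} F. Bernicot, A $T(1)$-theorem in relation to a semigroup of operators and
applications to new paraproducts, \emph{Trans. Amer. Math. Soc.} {\bf 364} (2012),
6071--6108.

\bibitem{BD} T.A. Bui and X.T. Duong, Sharp weighted estimates for square functions
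associated to operators on spaces of homogeneous type, \emph{J. Geom. Anal.} {\bf 30}
(2020), 874--900.

\bibitem{Ca} A.P. Calder\'on, Commutators of singular integral operators,
\emph{Proc. Nat. Acad. Sci. U.S.A.} {\bf 53} (1965), 1092--1099.

\bibitem{CWW} S.-Y.A. Chang, J.M. Wilson and T. Wolff, Some weighted norm inequalities
concerning the Schr\"odinger operators, \emph{Comment. Math. Helv.} {\bf 60} (1985),
217--246.

\bibitem{CW} S. Chanillo and R.L. Wheeden, Some weighted norm inequalities for the area
integral, \emph{Indiana Univ. Math. J.} {\bf 36} (1987), 277--294.

\bibitem{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy
integral, \emph{Colloq. Math.} {\bf 60/61} (1990), 601--628.

\bibitem{CJ} M. Christ and J.-L. Journ\'e, Polynomial growth estimates for multilinear
singular integral operators, \emph{Acta Math.} {\bf 159} (1987), 51--80.

\bibitem{CM} T.H. Colding and W.P. Minicozzi II, Harmonic functions on manifolds,
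\emph{Ann. of Math.} {\bf 146} (1997), 725--747.

\bibitem{CT} A. Culiuc and S. Treil, The Carleson embedding theorem with matrix weights,
\emph{Int. Math. Res. Not.} (2019), 3301--3312.

\bibitem{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for generalized
Calder\'on--Zygmund operators, \emph{Ann. of Math.} {\bf 120} (1984), 371--397.

\bibitem{Da} E.B. Davies, Non-Gaussian aspects of heat kernel behaviour,
\emph{J. London Math. Soc.} {\bf 55} (1997), 105--125.

\bibitem{DM} X.T. Duong and A. McIntosh, Singular integral operators with non-smooth
kernels on irregular domains, \emph{Rev. Mat. Iberoamericana} {\bf 15} (1999), 233--265.

\bibitem{DY} X.T. Duong and L. Yan, Duality of Hardy and BMO spaces associated with
operators with heat kernel bounds, \emph{J. Amer. Math. Soc.} {\bf 18} (2005), 943--973.

\bibitem{FP} R. Fefferman and J. Pipher, Multiparameter operators and sharp weighted
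inequalities, \emph{Amer. J. Math.} {\bf 119} (1997), 337--369.

\bibitem{FK} D. Frey and P.C. Kunstmann, A $T(1)$-theorem for non-integral operators,
\emph{Math. Ann.} {\bf 357} (2013), 215--278.

\bibitem{GY} R. Gong and L. Yan, Weighted $L^p$ estimates for the area integral associated
to self-adjoint operators, \emph{Manuscripta Math.} {\bf 144} (2014), 25--49.

\bibitem{Mc} A. McIntosh, Counterexample to a question on commutators,
\emph{Proc. Amer. Math. Soc.} {\bf 29} (1971), 337--340.

\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil and A. Volberg, Sharp estimates in vector
Carleson imbedding theorem and for vector paraproducts, \emph{J. Reine Angew. Math.}
{\bf 542} (2002), 147--171.

\bibitem{Ou} E.M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton Univ.
Press, 2005.

\bibitem{St} E.M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton Univ. Press, 1993.

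\end{thebibliography}
\end{document}
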